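# Quantum memory assisted optimal verification of every pure state with local measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the verification of a multipartite pure state by separated verifiers who can each store $k$ copies and who communicate only classically. Two stored copies are known to give the globally optimal efficiency for graph states, while GHZ-like states are known to approach it as $k\to\infty$. We prove that a finite memory gives exactly the globally optimal efficiency for *every* pure state. For $n$ qudits of dimension $d$, it suffices to store $O(h^{-1}\ln(d^n/h))$ copies, where $h$ is the smallest nonzero min-entropy of entanglement across a bipartition. Almost every state requires more than $n-\log_d(2n)$ copies, so the memory cost of a typical state is $\Theta(n)$. The construction rests on a protocol that moves any sufficiently entangled subspace into one laboratory with zero error. For correlated copies we determine, for every state, the optimal exponent with which local strategies converge to the global one.

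---

***Introduction.***—Entangled states must be checked before they are used, and tomography is far too costly for this purpose. Quantum state verification (QSV) asks only whether a device prepares a given target $|\psi\rangle\in(\mathbb C^d)^{\otimes n}$ [1]. The device emits independent states $\sigma_1,\sigma_2,\dots$. Either all of them equal the target (good case), or all have fidelity at most $1-\varepsilon$ with it (bad case). The verifiers must always accept in the good case, and may accept with probability at most $\delta$ in the bad case.

Projecting each copy onto the target solves this task with

$$N_{\rm glob}=\frac{\ln\delta}{\ln(1-\varepsilon)}\approx\frac1\varepsilon\ln\frac1\delta \tag{1}$$

copies, which is optimal. For an entangled target, this projection cannot be carried out by local operations and classical communication (LOCC). A single-copy LOCC test with acceptance operator $\Omega$ needs about $N_{\rm glob}/(1-\lambda_2(\Omega))$ copies, where $\lambda_2$ is the second largest eigenvalue [1]. Known universal single-copy protocols guarantee an overhead of at most $2^{n-1}$ for qudits [2] and $n$ for qubits [3].

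***Motivation.***—Chen, Xie, Xu and Wang showed that local quantum memories can remove this overhead [4]. They gave a globally optimal two-copy strategy for graph states, and strategies for GHZ-like states that become optimal in the limit of infinite memory. They left open the extension of their two-copy formula and of their optimal strategy to larger memories and arbitrary states.

In this Letter we give both extensions. We first express the efficiency of a $k$-copy strategy through one eigenvalue. We then show that this eigenvalue can be made exactly zero for every pure state at a finite $k$, and that the linear growth of $k$ with $n$ cannot be avoided for typical states. Finally, we extend the dimension expansion method of Ref. [4] to all states, with the optimal exponent.

Other collective or nondemolition schemes either treat special targets [5], or need ancillas that travel between the verifiers or are entangled in advance [6,7]. Here the verifiers share nothing except the untrusted copies. Appendix F compares these works with ours and credits the ideas we borrow.

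***Quantum memory assisted state verification.***—We use the model of Ref. [4]. Each of the $n$ verifiers stores its share of $k$ copies and may process these shares jointly, using local ancillas. An $(n,k,d)$ strategy is a finite-round LOCC test whose acceptance operator $\Omega$ fixes $|\Psi\rangle:=|\psi\rangle^{\otimes k}$. Its worst-case passing probability and its sample complexity are

$$p(\Omega)=\max_{\langle\psi|\sigma_r|\psi\rangle\le1-\varepsilon}\operatorname{Tr}\Big[\Omega\bigotimes_{r=1}^k\sigma_r\Big],\qquad N(\Omega)=\frac{k\ln\delta}{\ln p(\Omega)}. \tag{2}$$

Since $\Omega\ge|\Psi\rangle\langle\Psi|$, we always have $N(\Omega)\ge N_{\rm glob}$. The strategy is *globally optimal* if $N(\Omega)/N_{\rm glob}\to1$ as $\varepsilon\to0$. The *memory cost* $k_\star(\psi)$ is the least $k$ for which such a strategy exists.

Call a copy *faulty* if it lies in the orthogonal complement of $|\psi\rangle$. Let $\Pi_j$ project onto the subspace with exactly $j$ faulty copies, so that $\Pi_0=|\Psi\rangle\langle\Psi|$. With $\|\cdot\|$ the operator norm, set

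$$\lambda_2(\Omega)=\|\Omega-\Pi_0\|,\qquad\lambda_\star(\Omega)=\|\Pi_1\Omega\Pi_1\|. \tag{3}$$

The second quantity governs the efficiency, as we prove in Appendix A.

**Theorem 1.** *Fix a strategy with $\lambda_2(\Omega)<1$. As $\varepsilon\to0$,*

$$p(\Omega)\le1-k\,(1-\lambda_\star(\Omega))\,\varepsilon+O(\varepsilon^{3/2}). \tag{4}$$

*Equality holds if $\Omega$ is invariant under cyclic shifts of the copies, and then $N(\Omega)/N_{\rm glob}\to1/(1-\lambda_\star(\Omega))$.*

For $k=2$, Ref. [4] defines $\lambda_\star$ from the exchange-symmetric single-fault vectors. Equation (3) also includes the antisymmetric ones, which arise when two copies carry errors of opposite sign. The condition $\lambda_2<1$ replaces the promise, used there, that the device is not too far from the target.

***Globally optimal verification strategy.***—By Theorem 1, it is enough to detect every single fault with certainty while keeping $\lambda_2<1$. Let $\rho_S$ be the marginal of $|\psi\rangle$ on a set $S$ of parties, and define

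$$h=\min\{-\ln\|\rho_S\|:\ \rho_S\text{ is mixed}\}. \tag{5}$$

For every entangled state, $0<h\le\ln d$. Product states trivially have $k_\star=1$. Our main result, proved in Appendix C, is the following.

**Theorem 2.** *There is a universal constant $C$ such that, for every entangled $|\psi\rangle\in(\mathbb C^d)^{\otimes n}$ and every*

$$k\ge\frac Ch\ln\frac{d^n}h, \tag{6}$$

*some $(n,k,d)$ strategy has $\lambda_\star=0$ and $\lambda_2<1$. This strategy is globally optimal. Moreover, for each $\varepsilon<1/(7k)$, some $(n,k,d)$ strategy has*

$$N\le\frac1{1-7k\varepsilon}\cdot\frac1\varepsilon\ln\frac1\delta. \tag{7}$$

The memory in Eq. (6) does not depend on $\varepsilon$ or $\delta$. All GHZ-like states, including all bipartite states, therefore reach the optimum at finite $k$. For the $n$-qubit W state, $h=\ln\frac n{n-1}$ and $k=O(n^2)$ suffices.

The idea is that the target and all single-fault vectors span a space of dimension at most $kd^n$, whereas their Schmidt coefficients decay exponentially in $k$. Such a space holds enough entanglement to be moved into one laboratory without any error.

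**Theorem 3 (Exact concentration).** *There is a universal constant $c$ with the following property. Let $|v_1\rangle,\dots,|v_m\rangle$ be orthonormal states of $n\ge2$ finite-dimensional parties. Suppose that every marginal of every $|v_i\rangle$ on a nonempty proper subset of the parties has norm at most $\kappa$, where*

$$\kappa\le(2^nm)^{-c}. \tag{8}$$

*Then an LOCC protocol with $O(n)$ rounds maps every superposition $\sum_i\alpha_i|v_i\rangle$ to $\sum_i\alpha_i|i\rangle$ in a register of the last party, exactly and on every branch.*

We call the last party the *hub* and the others *helpers*. The protocol, constructed in Appendix B, has two stages.

1. Each helper filters its system into a nearly pure state, with a small residue that is entangled with the hub. The filters are corrected so that they reveal nothing about the amplitudes $\alpha_i$.
2. The hub releases the helpers one by one. It makes a weak two-outcome measurement, and the outcome tells the helper in which of two mutually unbiased bases it can be measured without learning anything.

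Several remarks are in order. First, the residues have high rank but low entropy. This is why Eq. (8) involves $2^nm$ and not $m^n$, and hence why the memory is linear in $n$ at fixed $h$ and $d$. Second, the proof establishes existence. Its constants are large, and we do not claim efficient circuits. Third, structured targets may need much less memory, as graph states show.

***Memory cost.***—A constant memory is exceptional. The next theorem, proved in Appendix D, holds even for separable tests and even if the test may depend on $\varepsilon$.

**Theorem 4.** *(a) Outside a set of Haar measure zero, $k_\star(\psi)>n-\log_d(2n)$.*

*(b) For $|\psi_\theta\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$ with $0<\theta\le\pi/4$, we have $k_\star(\psi_\theta)\ge1/(3\sin\theta)$.*

By part (b), no bound in terms of $n$ and $d$ alone can replace Eq. (6).

*Typical states.* For fixed $d$ and a Haar-random target, $h\to\ln d$ in probability as $n\to\infty$ (Appendix D). Theorems 2 and 4 then match up to a constant factor. With probability tending to one,

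$$k_\star(\psi)=\Theta(n). \tag{9}$$

***Dimension expansion.***—If the stored copies may be correlated, one treats $|\Psi\rangle$ as a single state of local dimension $d^k$, and the overhead is $1/(1-\lambda_2(\Omega))$ [4]. It cannot equal one for an entangled target. We determine how fast it can approach one.

Consider the following strategy $\Omega_{\rm rand}$. Each helper measures its memory in a Haar-random basis and announces the basis and the outcome. The hub then projects onto the state it would hold if the input were $|\Psi\rangle$. If the target factorizes over groups of parties, each group of the finest such factorization does this separately.

**Theorem 5.** *Let $|\psi\rangle$ be entangled, and let $s_0\ge s_1$ be its two largest Schmidt coefficients across a cut attaining Eq. (5). For every $k$,*

$$\frac{s_1}{2s_0}\,e^{-kh}\le\inf_\Omega\lambda_2(\Omega)\le\lambda_2(\Omega_{\rm rand})\le26^n\,e^{-kh}, \tag{10}$$

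*where the infimum may be taken over LOCC or over separable strategies.*

The proof is in Appendix E. The optimal exponent is thus $h$, and it is attained with helpers who do not adapt their measurements. For GHZ-like states $e^{-kh}=s_0^{2k}$, so the exponent obtained for them in Ref. [4] is the best possible.

***Conclusions.***—With a finite local memory, locality costs nothing in the high-precision verification of any pure state. The memory needed for a typical $n$-partite state is $\Theta(n)$ copies. Against correlated copies, the optimal exponent of convergence is the smallest nonzero min-entropy of entanglement.

Some questions remain. The dependence on weak entanglement is not settled: for small $\theta$, our bounds place $k_\star(\psi_\theta)$ between orders $\theta^{-1}$ and $\theta^{-2}\ln(1/\theta)$. We also do not know the constant in Eq. (9), or which targets admit optimal strategies with small circuits.

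## References

[1] S. Pallister, N. Linden, and A. Montanaro, Phys. Rev. Lett. **120**, 170502 (2018).

[2] Y. Li and H. Zhu, arXiv:2506.19809.

[3] M. Gupta, W. He, and R. O'Donnell, arXiv:2506.11355.

[4] S. Chen, W. Xie, P. Xu, and K. Wang, Phys. Rev. Research **7**, 013003 (2025), arXiv:2312.11066.

[5] J. Miguel-Ramiro, F. Riera-Sàbat, and W. Dür, arXiv:2201.01782.

[6] Y.-C. Liu, J. Shang, R. Han, and X. Zhang, Phys. Rev. Lett. **126**, 090504 (2021).

[7] Y.-C. Liu and J. Shang, Phys. Rev. A **112**, L060401 (2025).

[8] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.

[9] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[10] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (AMS, 2017), Chap. 6.

[11] H.-Y. Huang, J. Preskill, and M. Soleimanifar, Nat. Phys. **21**, 1834 (2025).

[12] A. Coladangelo, J. Li, J. Slote, and E. Wu, arXiv:2602.11616.

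[13] H. Yamasaki and M. Murao, arXiv:1807.11483.

[14] K. Shiraishi, H. Yamasaki, and M. Murao, arXiv:2308.14054.

[15] J. Walgate, A. J. Short, L. Hardy, and V. Vedral, Phys. Rev. Lett. **85**, 4972 (2000).

[16] Y. Lim, arXiv:2610.04288.

[17] J. A. Smolin, F. Verstraete, and A. Winter, Phys. Rev. A **72**, 052317 (2005).

[18] M. Horodecki, J. Oppenheim, and A. Winter, Commun. Math. Phys. **269**, 107 (2007).

[19] Z. Li, Y.-G. Han, and H. Zhu, arXiv:1901.09783.

[20] K. Wang and M. Hayashi, Phys. Rev. A **100**, 032315 (2019).

---

# Supplemental Material

Appendix A derives the $k$-copy formula. Appendix B proves the exact concentration theorem, and Appendix C turns it into an optimal verification strategy. Appendix D contains the lower bounds on the memory. Appendix E treats dimension expansion. Appendix F discusses related work. Throughout, $q=n-1$, $D=d^n$ and $[l]=\{1,\dots,l\}$. The trace norm and the Hilbert–Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$.

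## Appendix A: Multi-copy verification strategy optimization

*Proof of Theorem 1.* Let $\xi=\bigotimes_r\sigma_r$ have infidelities $\varepsilon_r\ge\varepsilon$, and put $t=\sum_r\varepsilon_r\ge k\varepsilon$. The copies are faulty independently, so

$$\operatorname{Tr}\xi\Pi_0\le e^{-t},\qquad t-t^2\le\operatorname{Tr}\xi\Pi_1\le t,\qquad\operatorname{Tr}\xi\Pi_{\ge2}\le t^2, \tag{A1}$$

where $\Pi_{\ge2}=I-\Pi_0-\Pi_1$. Let $G=I-\Omega$ and $\nu=1-\lambda_2(\Omega)>0$. Then $G\Pi_0=0$ and $G\ge\nu(I-\Pi_0)$.

If $t>2k\varepsilon/\nu$, then $\operatorname{Tr}G\xi\ge\nu(1-e^{-2k\varepsilon/\nu})\ge k\varepsilon$ for small $\varepsilon$.

If $t\le2k\varepsilon/\nu$, the triangle inequality gives

$$\big|\,\|G^{1/2}\xi^{1/2}\|_2-\|G^{1/2}\Pi_1\xi^{1/2}\|_2\,\big|\le\|\Pi_{\ge2}\xi^{1/2}\|_2\le t.$$

Together with Eq. (A1), this yields

$$\operatorname{Tr}G\xi=\operatorname{Tr}[\Pi_1G\Pi_1\xi]+O(\varepsilon^{3/2})\ge(1-\lambda_\star)k\varepsilon-O(\varepsilon^{3/2}). \tag{A2}$$

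The two cases prove Eq. (4).

Now let $\Omega$ be shift invariant. A top eigenvector of $\Pi_1\Omega\Pi_1$ in the range of $\Pi_1$ can then be chosen to be an eigenvector of the shift. Its $k$ components have equal norms, so it is proportional to $\sum_r|\psi\rangle^{\otimes(r-1)}|\phi_r\rangle|\psi\rangle^{\otimes(k-r)}$ with unit vectors $\phi_r\perp\psi$. The fake states $\sqrt{1-\varepsilon}|\psi\rangle+\sqrt\varepsilon|\phi_r\rangle$ saturate Eq. (A2). ∎

## Appendix B: Exact concentration of an entangled subspace

An *encoding* is an isometry $W$ from $\mathbb C^m$ into the joint space of the parties. Initially $W|i\rangle=|v_i\rangle$. We write a local instrument as a finite family $\{p_u,K_u\}$, where $p_u$ are probabilities and $\sum_up_uK_u^\dagger K_u=I$. A protocol is *lossless* if every branch maps the encoding to a multiple of an isometry. We need a lossless protocol that ends with an encoding into the hub alone.

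For a helper $l$ and the current encoding $W$, define

$$\mathcal T=\{\operatorname{Tr}_{\ne l}[WXW^\dagger]:X=X^\dagger\},\qquad\dim_{\mathbb R}\mathcal T\le m^2,$$

where $\operatorname{Tr}_{\ne l}$ traces out all other parties. For an operator $K$ of that helper,

$$KW\text{ is an isometry}\iff\operatorname{Tr}[(K^\dagger K-I)T]=0\ \text{ for all }T\in\mathcal T. \tag{B1}$$

Let $R$ be the least power of two with $R\ge(m^2+1)^2$. For a parameter $0<\tau\le1/R$, fixed at the end, define

$$\chi=\operatorname{diag}(1-(R-1)\tau,\tau,\dots,\tau),\qquad|\chi\rangle=\sum_{a=1}^R\sqrt{\chi_a}\,|a\rangle|a\rangle.$$

The hub adds blank registers $L\cong\mathbb C^m$ and $A_1,\dots,A_q\cong\mathbb C^R$. We compare the actual encodings with the *reference encodings*

$$W_\star^{(l)}|i\rangle=|i\rangle_L\otimes\bigotimes_{j=l}^q|\chi\rangle_{B_jA_j}\otimes|0\rangle,\qquad l=1,\dots,q+1. \tag{B2}$$

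Here $B_j\cong\mathbb C^R$ is a subspace of the space of helper $j$, and $|0\rangle$ is a fixed state of the hub's remaining registers.

### 1. Gaussian filters

Let $K_l=\sqrt\chi\,G_l$ map the space $\mathcal H_l$ of helper $l$ to $B_l$, where all entries of $G_1,\dots,G_q$ are independent standard complex Gaussians. Then $\mathbb EK_l^\dagger K_l=I$.

Put $w=\operatorname{Tr}\chi^2\le1$ and $K=K_1\otimes\dots\otimes K_l$. Let $X$ be an operator on the first $l$ helpers and possibly on further systems. Wick's formula, applied to one helper at a time, gives

$$\mathbb E\,KXK^\dagger=\chi^{\otimes l}\otimes\operatorname{Tr}_{[l]}X, \tag{B3}$$

$$\mathbb E\|KXK^\dagger\|_2^2=\sum_{S\subseteq[l]}w^{l-|S|}\,\|\operatorname{Tr}_{[l]\setminus S}X\|_2^2, \tag{B4}$$

$$\mathbb E\|\operatorname{Tr}_{[l]}KXK^\dagger\|_2^2=\sum_{S\subseteq[l]}w^{|S|}\,\|\operatorname{Tr}_{[l]\setminus S}X\|_2^2. \tag{B5}$$

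Writing unit vectors $u,v$ as matrices across a cut $S|S^c$, and using $\|MN\|_2\le\|M\|_2\|N\|$, we also have

$$\|\operatorname{Tr}_{S^c}|u\rangle\langle v|\,\|_2^2\le\|\operatorname{Tr}_{S^c}|v\rangle\langle v|\,\|. \tag{B6}$$

Finally, we use Gaussian hypercontractivity [8]: a real polynomial $f$ of degree at most $r$ in independent Gaussians satisfies

$$\mathbb Ef^4\le9^r\,(\mathbb Ef^2)^2. \tag{B7}$$

Define the filtered maps $W_l=K_l\cdots K_1W$, where $W_0=W$ is the initial encoding. They need not be isometries. Set

$$\varrho_l=\operatorname{Tr}_{\ne l}[W_{l-1}W_{l-1}^\dagger],\qquad\mathsf d=\min_U\|UW_q-W_\star^{(1)}\|_2,$$

where $U$ ranges over the unitaries of the hub.

**Lemma 1.** *Let $\eta=m\sqrt{2^q\kappa}$. Then $\mathbb E\|\varrho_l\|\le\eta$ for all $l\in[q]$, and*

$$\mathbb E\,\mathsf d^2\le\sqrt m\,qR\,\eta+4m(qR\tau)^3.$$

*Proof.* By Eq. (B6), $\|\operatorname{Tr}_{S^c}|v_i\rangle\langle v_j|\|_2^2\le\kappa$ for every nonempty $S\subseteq[q]$. Equation (B5) then gives $\mathbb E\|\varrho_l\|_2^2\le2^{l-1}m^2\kappa\le\eta^2$, which proves the first claim.

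Identify a map $M$ with the vector $\sum_i|i\rangle\otimes M|i\rangle$. Let $\Gamma$ and $\Gamma_\star=I_m\otimes\chi^{\otimes q}$ be the marginals of $W_q$ and $W_\star^{(1)}$ after the hub is traced out. By Eq. (B3), $\mathbb E\Gamma=\Gamma_\star$. In Eq. (B4), the term $S=\emptyset$ is the squared norm of the mean, so

$$\mathbb E\|\Gamma-\Gamma_\star\|_2^2\le(2^q-1)m^2\kappa\le\eta^2.$$

Let $\Pi$ project onto the strings $|a_1\dots a_q\rangle$ in which at most two entries differ from $1$. Including the factor $I_m$, its rank is at most $m(qR)^2$. A union bound over triples of helpers gives $\operatorname{Tr}(I-\Pi)\Gamma_\star\le m(qR\tau)^3$.

Suppose two vectors have marginals $\alpha$ and $\beta$ outside the hub. By Uhlmann's theorem and the Powers–Størmer inequality, a hub unitary brings them within squared distance $\|\alpha-\beta\|_1$. Apply this to the components in the range of $\Pi$, and bound the other components by their norms:

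$$\mathsf d^2\le\|\Pi(\Gamma-\Gamma_\star)\Pi\|_1+2\operatorname{Tr}[(I-\Pi)(\Gamma+\Gamma_\star)].$$

The first term is at most $\sqrt m\,qR\,\|\Gamma-\Gamma_\star\|_2$. Taking expectations completes the proof. ∎

The next lemma lets a helper discard all atypical filters and still have a complete measurement.

**Lemma 2.** *If $K_l$ lies in a set $\mathcal G$ with probability greater than $1-1/324$, then there is an instrument $\{p_u,K_u\}$ with all $K_u\in\mathcal G$.*

*Proof.* Otherwise $0$ is not in the convex hull of $\{K^\dagger K-I:K\in\mathcal G\}$. Some Hermitian $H\ne0$ then satisfies $f(K):=\operatorname{Tr}[(K^\dagger K-I)H]\le0$ on $\mathcal G$.

The polynomial $f$ has degree two and mean zero. By Eq. (B5), its variance is $s^2=w\|H\|_2^2>0$. Hölder's inequality and Eq. (B7) give $\mathbb E|f|\ge s^3/\sqrt{\mathbb Ef^4}\ge s/9$. On the other hand,

$$\tfrac12\mathbb E|f|=\mathbb E\max(f,0)\le s\sqrt{\Pr(f>0)}.$$

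Hence $\Pr(f>0)\ge1/324$, a contradiction. ∎

### 2. Making the filters lossless

For a parameter $\omega>0$, define

$$\gamma=1000\,m^2\sqrt\omega,\qquad Z=\mathsf d^2+\frac{m^2}\omega\sum_{l=1}^q\|\varrho_l\|.$$

**Lemma 3.** *There is a lossless protocol after which helper $l$ holds a finite-dimensional space $B_l\oplus\mathcal J_l$ and, on every branch, the encoding $\widetilde W$ satisfies*

$$\|\widetilde W-W_\star^{(1)}\|_2\le65^q\big(\sqrt{\mathbb EZ}+\sqrt{\gamma m}\big).$$

*Proof.* The helpers act in order. Each outcome of helper $l$ will be labelled by a value of the matrix $K_l$, and its Kraus operator will be a corrected version of that matrix.

Given the labels $K_1,\dots,K_l$, let $\widetilde W_l$ be the actual encoding and let $e_l=\|\widetilde W_l-W_l\|_2$. Let $Z_l$ be the Gaussian average of $Z$ over $K_{l+1},\dots,K_q$ with these labels fixed. Thus $e_0=0$, $Z_0=\mathbb EZ$ and $Z_q=Z$. We fix the first $l-1$ outcomes and construct the instrument of helper $l$.

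*Step 1: the constraints.* Let $\mathcal T$ be the space in Eq. (B1) for $\widetilde W_{l-1}$. Auerbach's lemma states that a finite-dimensional normed space has a basis of unit vectors whose dual functionals have unit norm. Apply it to $\mathcal T$ with the trace norm, and extend the functionals by the Hahn–Banach theorem. This gives a basis $T_i$ and Hermitian operators $T_i^\ast$ with

$$\|T_i\|_1=1,\qquad\|T_i^\ast\|\le1,\qquad\operatorname{Tr}[T_i^\ast T_j]=\delta_{ij}.$$

Let $Q$ project onto the span of all eigenvectors of all $T_i$ whose eigenvalues exceed $\omega$ in modulus, and let $P=I-Q$. Then

$$\operatorname{rank}Q\le m^2/\omega,\qquad\|PT_iP\|_2^2\le\omega.$$

Define $f_i(K)=\operatorname{Tr}[(K^\dagger K-I)PT_iP]$. By Eq. (B5), $\mathbb Ef_i(K_l)^2\le\omega$.

*Step 2: the outcomes.* Let $\mathcal G$ be the set of values $K$ of $K_l$ such that

- (i) $\sum_i|f_i(K)|\le\gamma$,
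- (ii) $Z_l\le1000\,Z_{l-1}$,
- (iii) $\|K(P\widetilde W_{l-1}-W_{l-1})\|_2^2\le1000\,\|P\widetilde W_{l-1}-W_{l-1}\|_2^2$.

By Markov's inequality, each condition fails with probability at most $1/1000$. Since $3/1000<1/324$, Lemma 2 gives an instrument $\{p_u,K_u\}$ supported on $\mathcal G$.

*Step 3: the correction.* For $K\in\mathcal G$, put $F(K)=\sum_if_i(K)T_i^\ast$. By (i), $\|F(K)\|\le\gamma$. With $\mathcal J_l=\mathcal H_l\oplus\mathcal H_l$, define

$$\widetilde K=\frac1{\sqrt{1+\gamma}}\begin{pmatrix}KP\\Q\\\sqrt{\gamma I-F(K)}\end{pmatrix}:\ \mathcal H_l\to B_l\oplus\mathcal J_l.$$

Then

$$(1+\gamma)(\widetilde K^\dagger\widetilde K-I)=P(K^\dagger K-I)P-F(K).$$

The right-hand side is linear in $K^\dagger K-I$, so it averages to zero under $p_u$. Hence $\{p_u,\widetilde K_u\}$ is an instrument. The trace of the right-hand side against $T_j$ is $f_j-f_j=0$, so the instrument is lossless by Eq. (B1). Helper $l$ applies it, and $\widetilde W_l=\widetilde K\widetilde W_{l-1}$.

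*Step 4: the error.* The operator $\varrho_l$ depends only on $K_1,\dots,K_{l-1}$, and all terms of $Z$ are nonnegative. Therefore

$$\|QW_{l-1}\|_2^2=\operatorname{Tr}Q\varrho_l\le\frac{m^2}\omega\|\varrho_l\|\le Z_{l-1}.$$

Both $\|Q\widetilde W_{l-1}\|_2$ and $\|P\widetilde W_{l-1}-W_{l-1}\|_2$ are consequently at most $e_{l-1}+\sqrt{Z_{l-1}}$. Bounding the three blocks of $\widetilde K$ separately and using (iii), we get

$$\|\sqrt{1+\gamma}\,\widetilde W_l-W_l\|_2\le(\sqrt{1000}+1)\big(e_{l-1}+\sqrt{Z_{l-1}}\big)+\sqrt{2\gamma m}.$$

Since $\|\widetilde W_l\|_2=\sqrt m$, removing the factor $\sqrt{1+\gamma}$ costs at most $\sqrt{\gamma m}$. Thus

$$e_l\le33\big(e_{l-1}+\sqrt{Z_{l-1}}\big)+3\sqrt{\gamma m}.$$

By (ii), $\sqrt{Z_l}\le32\sqrt{Z_{l-1}}$. The quantity $y_l=e_l+\sqrt{Z_l}+\sqrt{\gamma m}$ therefore obeys $y_l\le65\,y_{l-1}$.

After the last helper has acted, the hub applies a unitary attaining $\mathsf d$. The distance to $W_\star^{(1)}$ is then at most $e_q+\mathsf d\le y_q\le65^qy_0$. ∎

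### 3. Releasing one helper

**Lemma 4.** *Suppose that the hub and helpers $l,\dots,q$ hold an encoding $W$ with $\|W-W_\star^{(l)}\|_2\le e\le\tau/26$. A lossless protocol between helper $l$ and the hub removes that helper and leaves, on every branch, an encoding within distance $4e$ of $W_\star^{(l+1)}$.*

*Proof.* In each step, $W$ denotes the current encoding.

*Step 1: shrinking $\mathcal J_l$.* Take an orthonormal basis $\{|a\rangle\}$ of $\mathcal J_l$, and let $M_a=W^\dagger(|a\rangle\langle a|\otimes I)W$. Consider the polytope of nonnegative weights $x_a$ with

$$\sum_ax_aM_a=\sum_aM_a,\qquad\sum_ax_a=\dim\mathcal J_l.$$

These are $m^2+1$ real equations, so each vertex has at most $m^2+1$ nonzero entries. Write the all-ones vector as a convex combination of vertices. The corresponding operators $I_{B_l}\oplus\operatorname{diag}(\sqrt{x_a})$ form a lossless instrument.

Each of them preserves the component of $W$ in $B_l$ and the norm of its component in $\mathcal J_l$. The distance to $W_\star^{(l)}$ is thus unchanged, and now $\dim\mathcal J_l\le m^2+1$.

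*Step 2: folding $\mathcal J_l$ into $B_l$.* For $T\in\mathcal T$, let $T_{B\mathcal J}:\mathcal J_l\to B_l$ be its off-diagonal block. The ranges of these blocks span at most $m^2(m^2+1)$ dimensions. Since $R\ge(m^2+1)^2$, there is an isometry $Y:\mathcal J_l\to B_l$ with $Y^\dagger T_{B\mathcal J}=0$ for all $T\in\mathcal T$.

The helper applies $K_\pm=(I\ \ {\pm Y})$ with probabilities $1/2$. The operator $K_\pm^\dagger K_\pm-I$ has only the off-diagonal blocks $\pm Y$ and $\pm Y^\dagger$. This is therefore an instrument, and it is lossless by Eq. (B1). Moreover, $K_\pm$ fixes $W_\star^{(l)}$ and has norm at most $\sqrt2$. The helper now holds only $B_l$, and

$$W=W_\star^{(l)}+E,\qquad e':=\|E\|_2\le\sqrt2\,e\le\tau/18.$$

*Step 3: two bases.* The Hermitian operator $\operatorname{Tr}_{\ne l}[EE^\dagger]-e'^2\chi$ is traceless. Choose bases $\mathcal B_+$ and $\mathcal B_-$ of $B_l$ that are unbiased to each other and to an eigenbasis of this operator. Such a triple exists because $R$ is a power of two: rotate the product eigenbases of the three Pauli operators. For every $b\in\mathcal B_\pm$ we then have

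$$\|\langle b|E\|_2^2=e'^2\langle b|\chi|b\rangle. \tag{B8}$$

*Step 4: the hub's measurement.* Define a map $X$ on $\mathbb C^m\otimes\mathbb C^R$ by $X|i,a\rangle=\langle a|_{B_l}W|i\rangle$. For $W_\star^{(l)}$, the same definition gives $\Sigma\otimes|\zeta\rangle$. Here $\Sigma=I_m\otimes\sqrt\chi$ maps onto $LA_l$, and $|\zeta\rangle$ is a fixed unit vector of all other registers. We have $\|X-\Sigma\otimes|\zeta\rangle\|\le e'$.

For Hermitian $H$ on $LA_l$, let $\Lambda(H)=X^\dagger(H\otimes I)X$. Then

$$\|\Lambda(H)-\Sigma H\Sigma\|\le3e'\|H\|.$$

Since $\chi\ge\tau I$, it follows that

$$\|\Lambda(H)\|\ge(\tau-3e')\|H\|\ge\tfrac\tau2\|H\|.$$

So $\Lambda$ is a bijection on the Hermitian matrices of size $mR$.

Put $\Delta=\Lambda(I)-I_m\otimes\chi$. Then $\|\Delta\|\le3e'$, and the partial trace of $\Delta$ over $\mathbb C^R$ is $W^\dagger W-I=0$. With a bar denoting complex conjugation, let

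$$\Delta'=\sum_{b\in\mathcal B_+}(I_m\otimes|\bar b\rangle\langle\bar b|)\,\Delta\,(I_m\otimes|\bar b\rangle\langle\bar b|),\qquad H=\Lambda^{-1}(\Delta-2\Delta').$$

As $\|\Delta'\|\le\|\Delta\|$, we get $\|H\|\le18e'/\tau\le1$. The hub measures with Kraus operators $\sqrt{(I\pm H)/2}$ and announces the sign. The helper then measures in $\mathcal B_\pm$ and announces its outcome $b$.

*Step 5: losslessness.* Up to a scalar, the resulting map is

$$W'=\langle b|\chi|b\rangle^{-1/2}\sqrt{I\pm H}\;\langle b|_{B_l}W,\qquad W'^\dagger W'=\frac{\langle\bar b|\Lambda(I\pm H)|\bar b\rangle}{\langle b|\chi|b\rangle}.$$

By the choice of $H$,

$$\Lambda(I+H)=I_m\otimes\chi+2(\Delta-\Delta'),\qquad\Lambda(I-H)=I_m\otimes\chi+2\Delta'.$$

For $b\in\mathcal B_+$, we have $\langle\bar b|\Delta-\Delta'|\bar b\rangle=0$ by the definition of $\Delta'$. For $b\in\mathcal B_-$, unbiasedness gives $\langle\bar b|\Delta'|\bar b\rangle=R^{-1}\operatorname{Tr}_{\mathbb C^R}\Delta=0$. Since $\chi$ is real, $W'$ is an isometry in both cases.

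*Step 6: the error.* The operator $H$ acts only on $LA_l$. Hence $W'=J\otimes|\zeta\rangle+E'$ for some map $J:\mathbb C^m\to LA_l$, where the first term comes from $W_\star^{(l)}$ and the second from $E$. By Eq. (B8), $\|E'\|_2\le\sqrt2\,e'\le2e$.

Let $J_0$ be an isometric polar factor of $J$. Then $J_0\otimes|\zeta\rangle$ is an isometry nearest to $J\otimes|\zeta\rangle$ in Hilbert–Schmidt norm, so it is at least as near as $W'$. It follows that $\|W'-J_0\otimes|\zeta\rangle\|_2\le4e$. Finally, the hub applies a unitary on $LA_l$ that maps $J_0|i\rangle$ to $|i\rangle|0\rangle$. This turns $J_0\otimes|\zeta\rangle$ into $W_\star^{(l+1)}$. ∎

### 4. Proof of Theorem 3

Choose

$$\tau=\frac1{4m(qR)^3\,260^{2n}},\qquad\beta=\frac\tau{260^n},\qquad\omega=\Big(\frac{\beta^2}{1000\,m^3}\Big)^2.$$

Then $4m(qR\tau)^3=\beta^2$ and $\gamma m=\beta^2$. Since $R\le8m^4$, the numbers $R$, $1/\beta$ and $1/\omega$ are bounded by fixed powers of $2^nm$. For a large enough universal $c$, Eq. (8) therefore implies

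$$\Big(\sqrt m\,qR+\frac{qm^2}\omega\Big)\eta\le\beta^2.$$

Lemma 1 now gives $\mathbb EZ\le2\beta^2$. By Lemma 3, the parties reach an encoding within $3\cdot65^q\beta$ of $W_\star^{(1)}$.

Apply Lemma 4 for $l=1,\dots,q$. Its hypothesis holds each time, because the distance never exceeds

$$4^q\cdot3\cdot65^q\beta=3\tau/260<\tau/26.$$

All stages are lossless. Every branch thus ends with a known isometry from $\mathbb C^m$ into the hub, and the hub inverts it. ∎

## Appendix C: Optimal verification of arbitrary states

We prove Theorem 2 in three parts.

### 1. Targets entangled across every cut

Let $V$ be the range of $\Pi_0+\Pi_1$, and complete $|\psi\rangle$ to an orthonormal basis of one copy. The tensor products of basis vectors with at most one fault form a basis of $V$, of size $1+k(D-1)$. Let $|\Xi\rangle$ be such a product with exactly two faults. All these vectors contain at least $k-2$ factors $|\psi\rangle$. Across every cut, their Schmidt coefficients are thus at most $s=e^{-(k-2)h/2}$.

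Extend $|\Phi_1\rangle=|\Xi\rangle$ to an orthonormal basis $\{|\Phi_j\rangle\}$ of $V^\perp$, and let $|\Xi_j\rangle$ be the normalization of $|\Xi\rangle+s|\Phi_j\rangle$. These vectors span $V^\perp$. Their Schmidt coefficients are at most $2s$, by the triangle inequality for the operator norm.

For each $j$, we apply Theorem 3 to the basis of $V$ together with $|\Xi_j\rangle$. Here $m\le kD$ and $\kappa=4s^2$, so it suffices that

$$(k-2)h\ge\ln4+c\ln(2^nkd^n). \tag{C1}$$

Since $c\ln k\le kh/2+c\ln(2c/h)$, Eq. (C1) follows from

$$kh/2\ge2h+\ln4+cn\ln2+c\ln(2c)+c\ln(d^n/h).$$

Because $h\le\ln d$, we have $\ln(d^n/h)\ge(n-1)\ln d$. The right-hand side is therefore at most a universal multiple of $\ln(d^n/h)$, and Eq. (6) implies Eq. (C1) for large enough $C$.

After concentration, the hub projects onto the image of $|\Psi\rangle$. The resulting LOCC test $\Omega_j$ fixes $|\Psi\rangle$, and it annihilates $|\Xi_j\rangle$ and the range of $\Pi_1$.

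Let $\Omega$ be the uniform mixture of the $\Omega_j$. Then $\lambda_\star(\Omega)=0$. A vector fixed by $\Omega$ is fixed by every $\Omega_j$. It is then orthogonal to the range of $\Pi_1$ and to all $|\Xi_j\rangle$, so it is proportional to $|\Psi\rangle$. Hence $\lambda_2(\Omega)<1$.

### 2. General targets

Split the target repeatedly along cuts with pure marginals. This gives $|\psi\rangle=\bigotimes_\alpha|\psi_\alpha\rangle$, where each factor either belongs to one party or is entangled across all of its cuts. A single party projects directly onto its copies. Every other factor has $n_\alpha\le n$ and $h_\alpha\ge h$, so it satisfies Eq. (C1) and has a test as above.

Accept if all factors pass, so that $\Omega=\bigotimes_\alpha\Omega_\alpha$. Then $\lambda_2(\Omega)=\max_\alpha\lambda_2(\Omega_\alpha)<1$. Every single-fault vector is a sum of products in which at least one factor has a single fault, so $\Omega\Pi_1=0$. By Theorem 1, $\Omega$ is globally optimal.

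### 3. Finite infidelity

Enlarge $C$ so that Theorem 5 gives $\lambda_2(\Omega_{\rm rand})\le1/2$. Put $u=k\varepsilon<1/7$ and $\Omega_\varepsilon=(1-6u)\Omega+6u\,\Omega_{\rm rand}$. Then

$$I-\Omega_\varepsilon\ge(1-6u)\Pi_1+3u(I-\Pi_0).$$

We use Eq. (A1), where $t\ge u$. If $t\le1/2$, the rejection probability is at least $(1-6u)(u-u^2)\ge u(1-7u)$. If $t>1/2$, it is at least $3u(1-e^{-1/2})\ge u$. Hence $-\ln p(\Omega_\varepsilon)\ge u(1-7u)$, which gives Eq. (7). ∎

## Appendix D: Lower bounds on the memory cost

### 1. A necessary condition

Fix $k$, and suppose that separable strategies $\Omega_\varepsilon$ satisfy $N(\Omega_\varepsilon)/N_{\rm glob}\to1$. Then $p(\Omega_\varepsilon)=1-k\varepsilon+o(\varepsilon)$. Let every copy be

$$\sigma=(1-\varepsilon)|\psi\rangle\langle\psi|+\varepsilon\,\frac{I-|\psi\rangle\langle\psi|}{D-1}.$$

This choice shows that

$$p(\Omega_\varepsilon)\ge(1-\varepsilon)^k+\frac{\varepsilon(1-\varepsilon)^{k-1}}{D-1}\operatorname{Tr}\Omega_\varepsilon\Pi_1.$$

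So $\operatorname{Tr}\Omega_\varepsilon\Pi_1\to0$. By compactness, some operator $\Omega$, separable across the $n$ memories, satisfies

$$0\le\Omega\le I,\qquad\Omega|\Psi\rangle=|\Psi\rangle,\qquad\Omega\Pi_1=0. \tag{D1}$$

### 2. Proof of Theorem 4(a)

Write $\Omega$ as a sum of terms $|a\rangle\langle a|$ with product vectors $a\in(\mathbb C^{d^k})^{\otimes n}$. By Eq. (D1), all of them satisfy $\Pi_1|a\rangle=0$, and at least one overlaps $|\Psi\rangle$. Rescale that one so that $\langle a|\Psi\rangle=1$.

The polynomial $f_a(x)=\langle a|x^{\otimes k}\rangle$ is holomorphic on $\mathbb C^D$. At $x=\psi$, its derivative is $k$ along $\psi$ and zero along every direction orthogonal to $\psi$. The pair $(a,\psi)$ thus belongs to the real algebraic set

$$\mathcal Z=\{(a,x):\ a\text{ is a product vector},\ \nabla f_a(x)=k\bar x\}.$$

We use three standard facts about semialgebraic sets [9]. They are finite unions of smooth manifolds. Projections do not increase dimension. The dimension of a set is at most that of its projection plus the largest dimension of a fibre.

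Fix $a$. A tangent vector $y$ to the fibre at $x$ satisfies $My=k\bar y$, where $M$ is the Hessian of $f_a$ at $x$. If both $y$ and $iy$ satisfy this equation, then $ik\bar y=-ik\bar y$, so $y=0$. The solutions hence form a real subspace $\mathcal L\subset\mathbb C^D$ with $\mathcal L\cap i\mathcal L=\{0\}$. Every fibre therefore has real dimension at most $D$.

The product vectors have real dimension $2n(d^k-1)+2$. If $k\le n-\log_d(2n)$, then $2nd^k\le D$, and

$$\dim\mathcal Z\le D+2nd^k-2n+2\le2D-2.$$

The unit sphere of $\mathbb C^D$ has dimension $2D-1$. The targets that occur in $\mathcal Z$ thus form a null set. A finite union over $k$ completes the proof. ∎

### 3. Proof of Theorem 4(b)

**Lemma 5.** *Let $\Omega=\Pi_0+\Omega'$ be a separable strategy. Let $\alpha|xx\rangle+\beta|yy\rangle$ be two terms of a Schmidt decomposition of $|\Psi\rangle$ across some cut. If $\Omega'$ has expectation at most $\lambda$ in each of $|xx\rangle,|xy\rangle,|yx\rangle,|yy\rangle$, then $\alpha\beta\le2\lambda$.*

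*Proof.* We have $\alpha\beta=\langle xx|\Omega|yy\rangle-\langle xx|\Omega'|yy\rangle$. The second term has modulus at most $\lambda$, because $\Omega'\ge0$. The partial transpose of $\Omega$ is positive, and $|xy\rangle$ and $|yx\rangle$ are orthogonal to $|\Psi\rangle$. Therefore

$$|\langle xx|\Omega|yy\rangle|^2\le\langle xy|\Omega|xy\rangle\langle yx|\Omega|yx\rangle\le\lambda^2.\qquad∎$$

For $|\psi_\theta\rangle^{\otimes k}$, take $x=00\cdots0$ and $y=10\cdots0$. Equation (D1) gives $\Omega'\le\Pi_{\ge2}$. In all four vectors of Lemma 5, copies $2,\dots,k$ are in the state $|00\rangle$, which is faulty with probability $\sin^2\theta$. Two faults require a fault among these copies, so we may take $\lambda=k\sin^2\theta$. The lemma gives

$$2k\sin\theta\ge\cos^{2k-1}\theta\ge1-k\sin^2\theta\ge1-k\sin\theta.$$

Hence $k\ge1/(3\sin\theta)$. ∎

### 4. Typical states

A Haar-random target is $g/\|g\|$, where $g$ is a standard complex Gaussian vector and $\|g\|^2/D\to1$ in probability. An $a\times b$ standard complex Gaussian matrix has norm above $\sqrt a+\sqrt b+u$ with probability at most $e^{-u^2}$ [10]. Take $u=n$ and a union bound over the cuts. With probability tending to one, every nonempty proper $S$ satisfies

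$$\sqrt{\|\rho_S\|}\le(1+o(1))\big(d^{-|S|/2}+d^{-(n-|S|)/2}+nd^{-n/2}\big)\le d^{-1/2}+o(1).$$

So $h\to\ln d$ in probability, and Eq. (9) follows from Theorems 2 and 4(a).

## Appendix E: Dimension expansion for arbitrary states

*Proof of Theorem 5.* Across a cut attaining Eq. (5), $|\Psi\rangle$ has the Schmidt coefficients $s_0^k$ and $s_0^{k-1}s_1$, where $s_0^2=e^{-h}$. Lemma 5 with $\lambda=\lambda_2(\Omega)$ gives the lower bound.

For the upper bound we may assume, as in Appendix C, that the target is entangled across every cut. Let $g_1,\dots,g_q$ be independent standard complex Gaussian vectors on the helpers' memories. The direction of each is uniform and independent of its norm, and $\mathbb E|g_l\rangle\langle g_l|=I$. The effects $|g_l\rangle\langle g_l|$ thus describe a measurement in a Haar-random basis.

For a unit vector $|\Phi\rangle\perp|\Psi\rangle$, let $|\Phi_g\rangle=\langle g_1\cdots g_q|\Phi\rangle$, and define $|\Psi_g\rangle$ in the same way. Put

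$$x=\|\Psi_g\|^2,\qquad y=\|\Phi_g\|^2,\qquad z=\langle\Psi_g|\Phi_g\rangle.$$

Then $\langle\Phi|\Omega_{\rm rand}|\Phi\rangle=\mathbb E[|z|^2/x]$. From $1/x=2-x+(1-x)^2/x$ and $|z|^2\le xy$, we obtain

$$|z|^2/x\le2|z|^2+y(1-x)^2.$$

Apply Eq. (B5) to the one-row filters $\langle g_l|$, for which $w=1$. Every marginal of $|\Psi\rangle$ on a nonempty set of helpers has norm at most $e^{-kh}$. With Eq. (B6), $\langle\Psi|\Phi\rangle=0$ and $\mathbb Ex=1$, this gives

$$\mathbb E|z|^2\le2^qe^{-kh},\qquad\mathbb E(1-x)^2\le2^qe^{-kh},\qquad\mathbb Ey^2\le2^q.$$

The polynomial $1-x$ has degree $2q$. By the Cauchy–Schwarz inequality and Eq. (B7),

$$\mathbb E[y(1-x)^2]\le2^{q/2}\,9^q\,\mathbb E(1-x)^2.$$

Hence

$$\lambda_2(\Omega_{\rm rand})\le\big[2+(9\sqrt2)^q\big]2^qe^{-kh}\le26^ne^{-kh}.\qquad∎$$

## Appendix F: Comparison with related works

*Memory assisted verification.* The model, the idea of a first-order eigenvalue $\lambda_\star$, and the dimension expansion viewpoint are due to Chen *et al.* [4]. Their exact optimality covers graph states and their local unitary equivalents. Theorem 2 covers all pure states, and Theorem 4 shows that no fixed memory could do so. For graph states their protocol remains much simpler, and for GHZ-like states their prefactor is better than that of Eq. (10).

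*Schemes with other resources.* Reference [5] treats Bell and GHZ states. The nondemolition protocol of Ref. [6] needs ancillas that interact with several parties. The collective scheme of Ref. [7] uses a control system that is common to all parties or entangled among them, and its advantage over Eq. (1) refers to the number of copies destroyed. We count all copies and allow only classical communication.

*Single-copy certification.* References [2,3] treat all targets, with guaranteed overheads that grow with $n$. References [11,12] treat almost all targets, and the latter achieves a constant overhead with few-qubit measurements. These protocols need no memory, but none gives an overhead of exactly one. The last step of $\Omega_{\rm rand}$, in which one party tests a conditional state, is familiar from these works.

*Concentration and discrimination.* Exact LOCC concentration of encoded information was studied by Yamasaki and Murao with auxiliary entanglement [13], and by Shiraishi, Yamasaki and Murao for stabilizer codes [14]. Walgate *et al.* proved that any two orthogonal states are locally distinguishable [15]. Closest to Theorem 3 is a recent result of Lim [16]: two-way LOCC distinguishes any orthogonal bipartite maximally entangled states whose number is at most about the fourth root of the local dimension, up to logarithmic factors. In that setting Lim's exponent is better than ours. Theorem 3 allows any number of parties, needs only small Schmidt coefficients, and preserves superpositions.

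*Borrowed techniques.* Localizing entanglement by random local measurements, and the decoupling argument behind Lemma 1, come from assisted distillation and state merging [17,18]. Those protocols have a small nonzero error. Choosing a basis in which a traceless operator has zero diagonal goes back to Ref. [15]. Pairs of mutually unbiased bases are a standard tool in verification [19]. Lemma 5 is an elementary version of the partial-transpose bound used for two qubits in Ref. [20]. What we add in Appendix B is the use of low-entropy residues, together with the corrections of Lemmas 3 and 4 that make the error exactly zero.
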